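\documentclass[11pt,letterpaper]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\APS}{\mathrm{APS}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\df}{def}

\title{Subadditive Valuations and the Gap between\\ the AnyPrice Share and the Maximin Share}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare two standard benchmarks for dividing indivisible goods among $n$ agents. The \emph{maximin share} (MMS) is the value an agent can secure by cutting the goods into $n$ bundles and choosing last. The \emph{AnyPrice share} (APS) is the value she can secure with a $1/n$ fraction of the money in a market with adversarial prices. The APS is never smaller. The largest ratio between the two is also the integrality gap of the configuration LP for max-min allocation with identical agents.

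We prove that $\APS\le 3\cdot\MMS$ for every monotone subadditive valuation and every $n$. To our knowledge, no constant below $8$ was known. Even for the subclass of XOS valuations, the best published bound for all $n$ was $16/5$. We also show that the optimal constant for subadditive valuations is either exactly $2$ or exactly $3$. We do not decide which.

The proof is constructive. Given an oracle for cheapest bundles, it yields a randomized polynomial-time $3$-approximation for max-min allocation with identical subadditive valuations. Any factor below $2$ requires exponentially many queries.
\end{abstract}

\section{Introduction}

The maximin share was introduced by Budish~\cite{Budish11} as a fairness benchmark for indivisible goods. It extends the cut-and-choose protocol to $n$ agents. An agent partitions the goods into $n$ bundles and is left with the worst one. Her maximin share (MMS) is the largest value she can guarantee in this way. A large body of work asks which fraction of this share can be given to all agents at once.

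The AnyPrice share of Babaioff, Ezra and Feige~\cite{BEF24} replaces the partition by a market. The agent has a budget $b$, and an adversary assigns prices of total $1$ to the goods. The agent then buys her favorite affordable bundle. Her AnyPrice share (APS) is the value she can guarantee whatever the prices are. This definition extends to unequal entitlements, and it is a lower bound on her value in every competitive equilibrium.

For equal entitlements $b=1/n$, the APS is at least the MMS, since some bundle of any partition is affordable. It can be strictly larger. By linear programming duality, the APS is the fractional version of the MMS: the agent may pack bundles fractionally instead of choosing disjoint ones. It is a basic question how far apart the two shares can be.

This question has two further readings. First, it asks which fraction of the APS can be guaranteed to $n$ agents with the same valuation. Second, it asks for the integrality gap of the configuration LP for max-min allocation, also known as the Santa Claus problem~\cite{BS06}, with identical agents.

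Feige and Grinberg~\cite{FG26} studied the question for XOS valuations. As $n$ grows, their bound on the ratio tends to $40/11$, and to $3$ in the proceedings version of their paper (see~\cite{FR26}). For all $n$, the best published bound is $16/5$. It comes from the allocation theorem of Li and Sun~\cite{LS26}, which extends to the APS according to~\cite{FR26}. All these arguments use the additive functions that support an XOS valuation.

General subadditive valuations have no such supporting functions, and much less is known. A bound of $O(\log m/\log\log m)$ for $m$ goods follows from~\cite{FG25}. Very recently, Feige and Fine~\cite{FF26} and Neogi, Pashkovich and Swamy~\cite{NPS26} showed that subadditive agents can all receive $1/8$ and $1/9$ of their MMS, respectively. Even when read as guarantees for the APS, these results bound the ratio only by $8$. The best known lower bound is $2$.

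In this paper, we prove an upper bound of $3$ for all subadditive valuations and all $n$, and we show that the optimal bound cannot lie strictly between $2$ and $3$. Our results concern a single valuation. They do not improve the factor $1/8$ for agents with different valuations.

\subsection{Contribution and Techniques}

\paragraph{Rounding Fractional Packings}
Our main result is a rounding theorem that loses a factor of $3$ in value and nothing in the number of bundles. If bundles of value at least $3$ have a fractional packing of size $F$, then there are at least $F$ pairwise disjoint bundles of value at least $1$ (Theorem~\ref{thm:main}).

The proof looks at the intermediate value $2$. Let $P$ be the smallest total price of the goods at which every bundle of value at least $2$ costs at least $1$. By duality, $P$ is also the size of the largest fractional packing of these bundles. We use the prices when $P$ is small, and we use the packing when $P$ is large.

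Suppose first that $P\le 3F/2$. To bring a bundle of value $3$ below value $1$, one has to remove goods of value more than $2$, and these cost at least $1$. A bundle of value $3$ in the packing costs at most $3/2$ on average. Hence, its parts of value below $1$ are cheap, and so are its minimal parts of value at least $1$. A greedy algorithm therefore finds $F$ disjoint bundles before it uses up the packing.

Now suppose that $P\ge 3F/2$. We create many parallel copies of the market. Bundles of value $2$ are sent to random pairs of copies, and bundles of value $3$ to random triples. If each good of a bundle can be served in one of its copies, then by subadditivity one copy supplies value at least $1$. For each good, this is a matching problem in a random hypergraph. We show that this yields $\frac38P+\frac7{16}F\ge F$ disjoint bundles in some copy.

Parallel copies that are linked by pairs were introduced by Feige~\cite{Feige09} for welfare maximization. Pairs alone give $P/2$ bundles, and triples alone give about $0.918F$. Neither is enough at $P=3F/2$. The new ingredients are the mixture of pairs and triples from two different packings, and the price argument that covers the remaining range.

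\paragraph{The Optimal Constant}
Two triangles give a ratio of $2$. We show that every example with a ratio above $2$ can be turned into one with a ratio of exactly $3$. Thus, only two candidates for the optimal constant remain (Theorem~\ref{thm:twothree}).

\paragraph{Computation}
Both rounding procedures run in polynomial time, given an oracle that returns a cheapest bundle of a prescribed value. This gives a $3$-approximation for max-min allocation with identical subadditive valuations (Theorem~\ref{thm:alg}). A standard reduction from set disjointness rules out every factor below $2$ in the same model (Proposition~\ref{prop:hard}).

\subsection{Related Work}

\paragraph{Fair Shares}
Allocations that give all agents their full MMS need not exist, even for additive valuations~\cite{KPW18}. Ghodsi et al.~\cite{GHSSY22} studied approximate MMS allocations for XOS and subadditive valuations and showed that no fraction above $1/2$ can be guaranteed. For XOS valuations with arbitrary entitlements, a $1/6$ fraction of the APS was obtained in~\cite{FG25}, and a $1/4$ fraction by Feige and Rashkovits~\cite{FR26}. The Santa Claus problem with different subadditive valuations is studied in~\cite{CFHLZ26}.

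\paragraph{Rounding for Subadditive Valuations}
The work closest to ours in technique is Feige's $2$-approximation for welfare maximization~\cite{Feige09}. It orients, for each good, a subgraph of an auxiliary graph, so that two allocations together cover an agent's bundle. Our second rounding procedure is a hypergraph version of this construction. Trading the value of bundles against their fractional packing number is also central to the pricing argument of D\"utting, Kesselheim and Lucier~\cite{DKL20}.

\paragraph{Random Hypergraphs}
Matching the edges of a random hypergraph to its vertices is the problem behind cuckoo hashing. Its thresholds were determined in~\cite{DGMMPR10,FP12,FM12}, and Bordenave, Lelarge and Salez~\cite{BLS13} gave a general formula for the limiting matching size. Mixing edge sizes is a familiar idea from erasure codes~\cite{LMSS01}. We claim no novelty for the threshold that we use, but we include a short proof with a polynomial error term. It follows the scheme of Aizenman, Sims and Starr~\cite{ASS03} together with random pinning, as used by Coja-Oghlan et al.~\cite{CEGHR20} for the rank of sparse matrices.

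\subsection{Outline}
Section~\ref{sec:prelim} defines the two shares and expresses them through packings. Section~\ref{sec:round} contains the two rounding procedures and the main theorem. The lemma on random hypergraphs is proved in Section~\ref{sec:hyper}. Section~\ref{sec:const} treats the optimal constant, the algorithm and the query lower bound. Open problems are collected in Section~\ref{sec:future}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Valuations and Shares}
There is a set $G$ of $m$ indivisible \emph{goods}, and a \emph{bundle} is a subset of $G$. A \emph{valuation} is a monotone function $v:2^G\to\mathbb{R}_{\ge0}$ with $v(\emptyset)=0$. It is \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all bundles $S,T$. It is \emph{XOS} if it is a maximum of nonnegative additive functions. Every XOS valuation is subadditive. For prices $p\in\mathbb{R}^G_{\ge0}$, we write $p(S)=\sum_{j\in S}p_j$.

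\begin{definition}[Maximin Share, AnyPrice Share]
For an integer $n\ge1$ and a budget $b\in(0,1]$, let
\[
\MMS_n(v)=\max_{(S_1,\dots,S_n)}\ \min_i\ v(S_i)
\qquad\text{and}\qquad
\APS_b(v)=\min_{p\ge0,\ p(G)=1}\ \max_{S:\ p(S)\le b}\ v(S),
\]
where $(S_1,\dots,S_n)$ ranges over all partitions of $G$ into $n$ possibly empty bundles.
\end{definition}

\paragraph{Packings and Prices}
For a threshold $\tau>0$, let $\CF_\tau=\{S\subseteq G\mid v(S)\ge\tau\}$. The \emph{packing number} $\nu_\tau$ is the largest number of pairwise disjoint bundles in $\CF_\tau$. The \emph{fractional packing number} $\nu^*_\tau$ is the common optimum of the following dual pair of linear programs.
\begin{equation}\label{eq:LP}
\begin{array}{rll@{\qquad\qquad}rll}
\text{Max.}&\displaystyle\sum_{S\in\CF_\tau}y_S& &\text{Min.}&p(G)&\\[3mm]
\text{s.t.}&\displaystyle\sum_{S\ni j}y_S\le1& j\in G &\text{s.t.}&p(S)\ge1&S\in\CF_\tau\\
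&y\ge0& & &p\ge0&
\end{array}
\end{equation}
The program on the left is the configuration LP for identical agents. Its feasible solutions are called \emph{fractional packings} of $\CF_\tau$. The next lemma is essentially the dual definition of the APS from~\cite{BEF24}.

\begin{lemma}\label{lem:shares}
For every $\tau>0$, we have $\MMS_n(v)\ge\tau$ if and only if $\nu_\tau\ge n$. Moreover, $\APS_b(v)\ge\tau$ if and only if $\nu^*_\tau\ge1/b$.
\end{lemma}

\begin{proof}
The first claim holds because leftover goods can be added to any bundle.

Let $y$ be a fractional packing of $\CF_\tau$ of size at least $1/b$, and let $p(G)=1$. Then $\sum_S y_S\,p(S)\le1$, so some $S\in\CF_\tau$ has $p(S)\le b$. Hence, $\APS_b(v)\ge\tau$.

Conversely, suppose that $\APS_b(v)\ge\tau$. Then $G\in\CF_\tau$, so $\nu^*_\tau\ge1$. Let $p$ be an optimal dual solution in~\eqref{eq:LP}. At the prices $p/\nu^*_\tau$, some $S\in\CF_\tau$ is affordable. This gives $1\le p(S)\le b\,\nu^*_\tau$.
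\end{proof}

\section{Rounding Fractional Packings}\label{sec:round}

In this section, $v$ is subadditive. Our goal is the inequality $\nu_\tau\ge\nu^*_{3\tau}$, and by scaling we may take $\tau=1$. We call a bundle \emph{acceptable} if its value is at least $1$, and we call a good \emph{large} if it is acceptable on its own. Throughout, we write
\[
F=\nu^*_3\qquad\text{and}\qquad P=\nu^*_2 .
\]
We prove two lower bounds on $\nu_1$. The first decreases in $P$, and the second increases in $P$.

\subsection{Rounding with Prices}\label{sec:greedy}

Assume that $F>0$ and that no good is large. Let $y$ be an optimal fractional packing of $\CF_3$. Let $p$ be an optimal dual solution for the threshold $2$. Thus, $p(G)=P$, and every bundle of value at least $2$ costs at least $1$. The \emph{excess} of a bundle $B\in\CF_3$ is $d(B)=p(B)-1$.

\begin{lemma}\label{lem:excess}
Every bundle $B\in\CF_3$ has the following properties.
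\begin{enumerate}
\item[(a)] If $L\subseteq B$ is not acceptable, then $p(B\setminus L)\ge1$ and $p(L)\le d(B)$.
\item[(b)] The excess $d(B)$ is positive.
\item[(c)] If $T\subseteq B$ is an inclusion-minimal acceptable bundle, then $p(T)\le2d(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), subadditivity gives $v(B\setminus L)\ge v(B)-v(L)>2$. Hence, $p(B\setminus L)\ge1$, which is equivalent to $p(L)\le d(B)$.

No good is large, so (a) implies $p_j\le d(B)$ for all $j\in B$. Since $p(B)\ge1$, some good of $B$ has a positive price. This proves (b).

For (c), choose any $j\in T$. Neither $\{j\}$ nor $T\setminus\{j\}$ is acceptable, and we apply (a) to both.
\end{proof}

\begin{algorithm}[t]
\caption{PriceRounding}\label{alg:greedy}
\DontPrintSemicolon
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{Optimal fractional packing $y$ of $\CF_3$, optimal dual prices $p$ for $\CF_2$}
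\Output{Pairwise disjoint acceptable bundles}
Order the support of $y$ as $B_1,\dots,B_q$ with $d(B_1)\le\dots\le d(B_q)$\;
$A\leftarrow\emptyset$\;
\For{$r=1,\dots,q$}{
  \While{$B_r\setminus A$ is acceptable}{
    Output an inclusion-minimal acceptable bundle $T\subseteq B_r\setminus A$\;
    $A\leftarrow A\cup T$\;
  }
}
\end{algorithm}

Algorithm~\ref{alg:greedy} processes the bundles of the packing from the cheapest to the most expensive.

\begin{lemma}\label{lem:greedy}
If $F>0$ and no good is large, then $P>F$, and Algorithm~\ref{alg:greedy} outputs at least
\[
\frac{F^2}{2(P-F)}
\]
pairwise disjoint acceptable bundles.
\end{lemma}

\begin{proof}
Write $y_s=y_{B_s}$ and $d_s=d(B_s)$. Let $k_s$ be the number of bundles output in round $s$, and let $A_r$ be the set $A$ at the end of round $r$.

For $s\le r$, the bundle $B_s\setminus A_r$ is not acceptable. By Lemma~\ref{lem:excess}(a), we have $p(B_s\cap A_r)\ge1$. Since $y$ is a fractional packing, we obtain for every $r$
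\begin{equation}\label{eq:prefix}
\sum_{s\le r}y_s\ \le\ \sum_{s\le r}y_s\,p(B_s\cap A_r)\ \le\ p(A_r)\ \le\ \sum_{s\le r}2d_sk_s ,
\end{equation}
where the last step uses Lemma~\ref{lem:excess}(c).

Let $w_r=1/(2d_r)$ for $r\le q$, and let $w_{q+1}=0$. This sequence is nonincreasing. We multiply~\eqref{eq:prefix} by $w_r-w_{r+1}\ge0$ and sum over $r$. Together with the Cauchy--Schwarz inequality, this gives
\[
\sum_{s=1}^q k_s\ \ge\ \sum_{s=1}^q\frac{y_s}{2d_s}\ \ge\ \frac{F^2}{2\sum_s y_sd_s}.
\]
Finally, $0<\sum_s y_sd_s=\sum_s y_s\,p(B_s)-F\le p(G)-F=P-F$.
\end{proof}

\subsection{Rounding in Parallel Markets}\label{sec:parallel}

A \emph{hypergraph} $H$ is a finite multiset of nonempty subsets of a vertex set, called \emph{edges}. A \emph{matching} assigns some of the edges to pairwise distinct vertices, such that each assigned edge contains its vertex. The \emph{deficiency} $\df(H)$ is the number of edges that a maximum matching leaves unassigned. Adding one edge raises the deficiency by $0$ or $1$.

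We fix the constants
\[
c_2=\frac38\qquad\text{and}\qquad c_3=\frac7{16}.
\]
A \emph{random $r$-edge} on $[N]=\{1,\dots,N\}$ is the set of entries of a uniformly random tuple in $[N]^r$. Entries may repeat. The random hypergraph $H_N$ on $[N]$ has, for each $r\in\{2,3\}$, a Poisson number of random $r$-edges with mean $c_rN$. All these choices are independent. The following lemma is proved in Section~\ref{sec:hyper}.

\begin{lemma}\label{lem:hyper}
For $N\ge2$, we have $\E[\df(H_N)]=O(\sqrt N\log N)$.
\end{lemma}

Algorithm~\ref{alg:parallel} works with $N$ copies of the market, each of which contains all the goods. A \emph{request} consists of a bundle and a set of copies in which its goods may be served.

\begin{algorithm}[t]
\caption{ParallelRounding}\label{alg:parallel}
\DontPrintSemicolon
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{Optimal fractional packings $y^{(2)}$ of $\CF_2$ and $y^{(3)}$ of $\CF_3$, number of copies $N$}
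\Output{Pairwise disjoint acceptable bundles}
\For{$r\in\{2,3\}$ and every $S$ in the support of $y^{(r)}$}{
  Create a Poisson number of requests for $S$, with mean $c_rNy^{(r)}_S$\;
  Give each of these requests an independent random $r$-edge on $[N]$\;
}
\For{every good $j\in G$}{
  $H^j\leftarrow$ the edges of all requests whose bundle contains $j$\;
  Compute a maximum matching of $H^j$\;
  Serve $j$ to each matched request, in the copy to which it is matched\;
}
\For{every request that is served all goods of its bundle}{
  Split the bundle according to the serving copy, and \emph{keep} a most valuable part\;
}
\Return the kept parts of a copy that has the most kept parts
\end{algorithm}

\begin{lemma}\label{lem:parallel}
Every subadditive valuation satisfies $\nu_1\ge\frac38P+\frac7{16}F$.
\end{lemma}

\begin{proof}
Call a request \emph{complete} if it is served all goods of its bundle. A complete request from $y^{(r)}$ has a bundle of value at least $r$, which is split into at most $r$ parts. By subadditivity, the kept part is acceptable. Each good is served at most once in each copy, so the kept parts in one copy are pairwise disjoint. Hence, there are at most $N\nu_1$ complete requests in every outcome.

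The expected number of requests is $N(c_2P+c_3F)$. A request that is not complete is unassigned in the matching of some $H^j$. Thus, there are at most $\sum_j\df(H^j)$ such requests.

Fix a good $j$. For each $r$, the hypergraph $H^j$ has an independent Poisson number of random $r$-edges, with mean $c_rN\sum_{S\ni j}y^{(r)}_S\le c_rN$. By adding independent random edges, we can extend $H^j$ to a hypergraph distributed as $H_N$. Therefore, $\E[\df(H^j)]\le\E[\df(H_N)]$. Taking expectations, we obtain
\[
\nu_1\ \ge\ c_2P+c_3F-\frac{m\cdot\E[\df(H_N)]}{N}.
\]
By Lemma~\ref{lem:hyper}, the last term tends to $0$ as $N\to\infty$.
\end{proof}

\begin{remark}\rm
The hypergraphs $H^j$ of different goods share edges and can be strongly correlated. The proof uses only linearity of expectation across goods. It also needs no control over how a bundle is split.
\end{remark}

\subsection{Combining the Two Bounds}\label{sec:combine}

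\begin{theorem}\label{thm:main}
For every subadditive valuation and every $\tau>0$, we have $\nu_\tau\ge\nu^*_{3\tau}$.
\end{theorem}

\begin{proof}
We scale to $\tau=1$ and use induction on $m$. The claim is trivial if $F=0$, which includes the case $m=0$.

Suppose that a good $j$ is large. Deleting all bundles that contain $j$ from a fractional packing reduces its size by at most $1$. By induction, $G\setminus\{j\}$ contains at least $F-1$ disjoint acceptable bundles. We add the bundle $\{j\}$ to them.

Now suppose that $F>0$ and no good is large. If $P\le3F/2$, then Lemma~\ref{lem:greedy} gives $\nu_1\ge F^2/(2(P-F))\ge F$. If $P>3F/2$, then Lemma~\ref{lem:parallel} gives $\nu_1\ge\frac9{16}F+\frac7{16}F=F$.
\end{proof}

\begin{corollary}\label{cor:gap}
For every subadditive valuation $v$ and every $b\in(0,1]$,
\[
\APS_b(v)\ \le\ 3\cdot\MMS_{\lceil1/b\rceil}(v).
\]
In particular, $\MMS_n(v)\le\APS_{1/n}(v)\le3\cdot\MMS_n(v)$ for every $n$.
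\end{corollary}

\begin{proof}
Let $t=\APS_b(v)>0$. By Lemma~\ref{lem:shares} and Theorem~\ref{thm:main}, the integer $\nu_{t/3}$ is at least $\nu^*_t\ge1/b$. Hence, $\MMS_{\lceil1/b\rceil}(v)\ge t/3$. The bound $\MMS_n(v)\le\APS_{1/n}(v)$ follows from $\nu_\tau\le\nu^*_\tau$.
\end{proof}

As a consequence, a subadditive agent who receives a $\rho$ fraction of her MMS also receives a $\rho/3$ fraction of her APS for the budget $1/n$. The theorem also has a purely combinatorial form. A vertex set of a hypergraph is \emph{$k$-colorable} if it is the union of $k$ sets that contain no edge.

\begin{corollary}\label{cor:color}
Consider a hypergraph whose edges have at least two vertices. If the vertex sets that are not $3$-colorable have a fractional packing of size $F$, then there are at least $F$ pairwise disjoint edges.
\end{corollary}

\begin{proof}
Let $v(S)$ be the least $k$ such that $S$ is $k$-colorable. This is a subadditive valuation. A set has value at least $4/3$ if and only if it contains an edge. Apply Theorem~\ref{thm:main} with $\tau=4/3$.
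\end{proof}

\section{Matchings in Random Hypergraphs}\label{sec:hyper}

In this section, we prove Lemma~\ref{lem:hyper}. We compare $H_{N+1}$ with $H_N$ and show that the expected deficiency barely increases.

\subsection{Full Vertices}

A \emph{pin} is an edge with a single vertex. We write $H+u$ for the hypergraph $H$ with an additional pin at $u$. A vertex $u$ is \emph{full} if $\df(H+u)>\df(H)$, and $T(H)$ denotes the set of full vertices. Let $e_H(U)$ be the number of edges contained in a vertex set $U$. The deficiency form of Hall's theorem states that
\begin{equation}\label{eq:hall}
\df(H)=\max_U\ \bigl(e_H(U)-|U|\bigr).
\end{equation}

\begin{lemma}\label{lem:full}
The set $T(H)$ attains the maximum in~\eqref{eq:hall}. If $H'$ arises from $H$ by adding edges, then $T(H)\subseteq T(H')$.
\end{lemma}

\begin{proof}
A pin at $u$ raises $e_H(U)$ by one exactly for the sets $U$ that contain $u$. Hence, $T(H)$ is the union of all maximizers in~\eqref{eq:hall}. The function $e_H(U)-|U|$ is supermodular, so a union of maximizers is a maximizer.

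The families of edges that can be matched completely are the independent sets of a transversal matroid. A vertex $u$ is full if and only if a new pin at $u$ lies in the closure of $H$ in this matroid. The second claim follows because closure is monotone.
\end{proof}

\subsection{The Choice of Constants}

Define
\[
C(x)=c_2x^2+c_3x^3\qquad\text{and}\qquad \Phi(x)=C(x)+(1-x)\,C'(x)+e^{-C'(x)}-1 .
\]
We will see that $\Phi(x)$ bounds the expected increase of the deficiency, up to error terms, when a fraction $x$ of the vertices is full.

\begin{lemma}\label{lem:phi}
We have $\Phi(x)\le0$ for all $x\in[0,1]$.
\end{lemma}

\begin{proof}
For $x\in(0,1)$, let $g(x)=x+(1-x)\ln(1-x)$. The function
\[
h(x)=\frac{g(x)}{x^2}=\sum_{k\ge2}\frac{x^{k-2}}{k(k-1)}
\]
is convex. It satisfies $h(2/3)=\frac34(2-\ln3)$ and $h'(2/3)=\frac92(\ln3-1)$. Its tangent at $2/3$ therefore gives
\[
h(x)\ \ge\ \Bigl(\frac92-\frac{15}4\ln3\Bigr)+\frac92(\ln3-1)\,x\ \ge\ \frac38+\frac7{16}\,x ,
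\]
where we used $1.098<\ln3<1.1$. Hence, $C(x)\le g(x)$ on $(0,1)$.

We have $\Phi(0)=0$ and $\Phi'(x)=C''(x)\bigl(1-x-e^{-C'(x)}\bigr)$, with $C''>0$ on $[0,1]$. Since $\Phi'(1)<0$, the maximum of $\Phi$ is not attained at $1$. At an interior maximum, we have $e^{-C'(x)}=1-x$. There, $\Phi(x)=C(x)-g(x)\le0$.
\end{proof}

\subsection{Adding One Vertex}

Fix an integer $\Theta\ge1$, and let $\theta$ be uniformly distributed on $\{0,\dots,\Theta-1\}$. Let $f_N$ be the expected deficiency of $H_N$ after adding $\theta$ pins at independent uniform vertices. Clearly, $\E[\df(H_N)]\le f_N$. All constants hidden in the $O$-notation below are absolute.

\begin{lemma}\label{lem:step}
For every $N\ge1$, we have $f_{N+1}-f_N\le O(1/\Theta+\Theta/N)$.
\end{lemma}

\begin{proof}
We build both hypergraphs from a common part and estimate the two increments separately.

\medskip\noindent\textbf{Step 1: The common part.}
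In $H_N$, each tuple of $[N]^r$ occurs an independent Poisson number of times with mean $c_rN^{1-r}$. Let $H'$ be the hypergraph on $[N]$ in which this mean is $c_r(N+1)^{1-r}$ instead. Let $K$ be $H'$ with $\theta$ uniform pins on $[N]$.

To obtain $H_N$ from $H'$, we add a Poisson number of random $r$-edges with mean
\[
c_rN\Bigl(1-\bigl(\tfrac N{N+1}\bigr)^{r-1}\Bigr)=(r-1)c_r+O(1/N).
\]
To obtain $H_{N+1}$ from $H'$, we add the vertex $N+1$ and the tuples that contain it. The number of $r$-tuples that contain it exactly once is Poisson with mean $rc_r(N/(N+1))^{r-1}=rc_r+O(1/N)$. The expected number of tuples that contain it more than once is $O(1/N)$. To make the pins uniform on $[N+1]$, we move each of them to the new vertex with probability $1/(N+1)$.

We define two simplified hypergraphs.
\begin{itemize}
\item $K^-$ consists of $K$ and, for each $r\in\{2,3\}$, a Poisson number of random $r$-edges with mean $(r-1)c_r$.
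\item $K^+$ consists of $K$, the vertex $N+1$ and, for each $r\in\{2,3\}$, a Poisson number of \emph{new edges} with mean $rc_r$. Each of them contains $N+1$ and $r-1$ independent uniform \emph{old entries} from $[N]$.
\end{itemize}
Adding or deleting an edge changes the deficiency by at most $1$. Therefore,
\begin{equation}\label{eq:couple}
f_{N+1}-f_N\ \le\ \E[\df(K^+)]-\E[\df(K^-)]+O(\Theta/N).
\end{equation}
In what follows, $T=T(K)$ and $x=|T|/N$.

\medskip\noindent\textbf{Step 2: A lower bound for $K^-$.}
By~\eqref{eq:hall} and Lemma~\ref{lem:full}, the difference $\df(K^-)-\df(K)$ is at least the number of added edges that lie inside $T$. Hence,
\begin{equation}\label{eq:minus}
\E[\df(K^-)-\df(K)\mid K]\ \ge\ \sum_{r}(r-1)c_rx^r=xC'(x)-C(x).
\end{equation}

\medskip\noindent\textbf{Step 3: An upper bound for $K^+$.}
Let $Z$ be the number of new edges whose old entries all lie in $T$. Given $K$, it is Poisson with mean $\sum_r rc_rx^{r-1}=C'(x)$. In every other new edge, we \emph{mark} the first old entry outside $T$. Let $K^\circ$ be $K$ with one additional pin for each marked entry, and let $W=\df(K^\circ)-\df(K)$.

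A matching of $K^\circ$ yields a matching of $K^+$ when each added pin is replaced by its new edge. If $Z\ge1$, one further edge can be matched to the vertex $N+1$. Thus,
\[
\df(K^+)-\df(K)\ \le\ \max(Z-1,0)+W .
\]
Moreover,
\begin{equation}\label{eq:plus}
\E[\max(Z-1,0)\mid K]=C'(x)-1+e^{-C'(x)} .
\end{equation}

\medskip\noindent\textbf{Step 4: The term $W$ is small.}
List all old entries of the new edges as $u_1,\dots,u_L$. Given the numbers of new edges of each size, these entries are independent and uniform on $[N]$, and they are independent of $K$ and $\theta$.

We add the pins of the marked entries in this order. A marked entry $u_\ell$ is not in $T$. Its pin raises the deficiency only if $u_\ell$ is full at that moment. By Lemma~\ref{lem:full}, this implies $u_\ell\in T(K+u_1+\dots+u_{\ell-1})$. Hence, $W$ is at most the number of indices $\ell$ with
\begin{equation}\label{eq:newfull}
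u_\ell\in T(K+u_1+\dots+u_{\ell-1})\setminus T(K).
\end{equation}

Let $\xi(t)$ be the expected fraction of full vertices in $H'$ with $t$ uniform pins. By Lemma~\ref{lem:full}, $\xi$ is nondecreasing, and it takes values in $[0,1]$. Given the numbers of new edges, the event~\eqref{eq:newfull} has probability
\[
\frac1\Theta\sum_{t=0}^{\Theta-1}\bigl(\xi(t+\ell-1)-\xi(t)\bigr)\ \le\ \frac{\ell-1}{\Theta},
\]
because the sum telescopes. It follows that $\E[W]\le\E[L^2]/\Theta=O(1/\Theta)$.

\medskip
The right side of~\eqref{eq:plus} minus the right side of~\eqref{eq:minus} is exactly $\Phi(x)$. With~\eqref{eq:couple}, we get
\[
f_{N+1}-f_N\ \le\ \E[\Phi(x)]+O(1/\Theta+\Theta/N),
\]
and Lemma~\ref{lem:phi} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hyper}]
Given $N\ge2$, set $\Theta=\lceil\sqrt N\rceil$. We have $f_1=O(\Theta)$. Summing Lemma~\ref{lem:step} over the sizes $1,\dots,N-1$, with this fixed $\Theta$, gives
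\[
\E[\df(H_N)]\le f_N\le O(\Theta+N/\Theta+\Theta\log N)=O(\sqrt N\log N).\qedhere
\]
\end{proof}

\section{The Optimal Constant and Approximation of the Maximin Share}\label{sec:const}

\subsection{Two Possible Values}

Let $\Gamma$ be the smallest constant such that $\APS_{1/n}(v)\le\Gamma\cdot\MMS_n(v)$ for all $n$ and all subadditive valuations $v$. The lower bound in the next theorem is a standard odd-cycle example, which we include for completeness.

\begin{theorem}\label{thm:twothree}
We have $\Gamma=2$ or $\Gamma=3$.
\end{theorem}

\begin{proof}
Corollary~\ref{cor:gap} gives $\Gamma\le3$. For the lower bound, let the goods be the vertices of two disjoint triangles, and let $v(S)$ be the maximum of $|S\cap e|$ over the six edges $e$. This valuation is XOS. Weight $1/2$ on every edge shows that $\nu^*_2\ge3$, whereas $\nu_2=2$. Hence, $\APS_{1/3}(v)=2$ and $\MMS_3(v)=1$.

Now suppose that $\Gamma>2$. Among all pairs $(v,n)$ with $t=\APS_{1/n}(v)>2\mu$, where $\mu=\MMS_n(v)$, choose one with the smallest $n$. Then $n\ge2$, because both shares equal $v(G)$ for $n=1$. Call a bundle \emph{poor} if its value is at most $\mu$.

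Every single good is poor. Indeed, suppose that $v(\{j\})>\mu$, and let $v'$ be the restriction of $v$ to $G\setminus\{j\}$. Then $\MMS_{n-1}(v')\le\mu$, since otherwise adding $\{j\}$ would give $\MMS_n(v)>\mu$. Deleting $j$ lowers $\nu^*_t$ by at most $1$, so $\APS_{1/(n-1)}(v')\ge t$. This contradicts the choice of $n$.

Let $\chi(S)$ be the least number of poor bundles that cover $S$, and let $w(S)=\min(3,\chi(S))$. This is a subadditive valuation. If $v(S)\ge t$, then two poor bundles cannot cover $S$, so $w(S)=3$. By Lemma~\ref{lem:shares}, $\APS_{1/n}(w)=3$. Every partition into $n$ bundles contains a poor one, so $\MMS_n(w)\le1$. Hence, $\Gamma=3$.
\end{proof}

\subsection{A Polynomial-Time Algorithm}

Assume that $v$ takes integer values of at most $U$. A \emph{value query} returns $v(S)$ for a bundle $S$. A \emph{cheapest-bundle query} specifies nonnegative rational prices and a threshold $\tau>0$. It returns a bundle of minimum price in $\CF_\tau$, or it reports that $\CF_\tau$ is empty. This is the separation oracle for the dual program in~\eqref{eq:LP}. It differs from the usual demand oracle, which maximizes value minus price.

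\begin{theorem}\label{thm:alg}
There is a randomized algorithm with value and cheapest-bundle queries that has the following guarantee for every subadditive $v$. With probability at least $1/2$, it outputs a partition of $G$ into $n$ bundles of value at least $\APS_{1/n}(v)/3\ge\MMS_n(v)/3$ each. Its expected running time is polynomial in $n$, $m$ and $\log U$.
\end{theorem}

\begin{proof}
With the separation oracle, the ellipsoid method computes optimal solutions of both programs in~\eqref{eq:LP} in polynomial time, and the packing has polynomial support~\cite{GLS88}. By Lemma~\ref{lem:shares}, binary search then finds the integer $t=\APS_{1/n}(v)$. If $t=0$, any partition works. Otherwise, we scale the values so that $t=3$.

We first output large goods as singleton bundles and delete them. Deleted goods can be excluded from later queries by giving them prohibitive prices. Suppose that $n'\ge1$ bundles are still needed and no large good is left. The remaining instance satisfies $F\ge n'$. If $P\le3F/2$, then Algorithm~\ref{alg:greedy} finds $n'$ bundles by Lemma~\ref{lem:greedy}.

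Otherwise, we run Algorithm~\ref{alg:parallel}. The number of requests is Poisson with mean $\lambda=N(c_2P+c_3F)$, where $n'N\le\lambda\le mN$. By Chebyshev's inequality, it is below $\lambda-N/2$ with probability at most $4m/N$. By Markov's inequality and Lemma~\ref{lem:hyper}, the probability that at least $N/2$ requests are not complete is $O(m\log N/\sqrt N)$. For a suitable $N=O(m^3)$, these two probabilities sum to at most $1/2$.

If neither event occurs, then more than $(n'-1)N$ requests are complete. Hence, some copy has at least $n'$ kept parts. We take $n'$ of them and add all leftover goods to any bundle.
\end{proof}

\subsection{Hardness of Approximation}

The following bound adapts the usual communication argument for subadditive welfare maximization; see, e.g.,~\cite{DNS10}.

\begin{proposition}\label{prop:hard}
Suppose that an algorithm with value and cheapest-bundle queries outputs, for every subadditive $v$ and with probability at least $1/2$, a partition into two bundles whose smaller value is within a factor less than $2$ of $\MMS_2(v)$. Then it makes $2^{\Omega(m)}$ queries in the worst case.
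\end{proposition}

\begin{proof}
Let $m$ be even, and let $\mathcal U$ be the family of all bundles of size $m/2$ that contain a fixed good. Alice holds $\mathcal A\subseteq\mathcal U$, and Bob holds $\mathcal B\subseteq\mathcal U$. Set $v(S)=2$ if $|S|>m/2$, if $S\in\mathcal A$, or if $G\setminus S\in\mathcal B$. Set $v(S)=1$ for all other nonempty bundles. This valuation is monotone and subadditive. We have $\MMS_2(v)=2$ if $\mathcal A\cap\mathcal B\ne\emptyset$, and $\MMS_2(v)=1$ otherwise.

The players simulate the algorithm with shared randomness. A value query needs $O(1)$ bits. A cheapest-bundle query needs communication only if $1<\tau\le2$. In that case, each player sends a cheapest bundle that he or she knows to have value $2$, which takes $O(m)$ bits. By checking the output, they decide set disjointness on $\mathcal U$ with one-sided error at most $1/2$. This requires $\Omega(|\mathcal U|)=2^{\Omega(m)}$ bits~\cite{KS92}.
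\end{proof}

\section{Future Directions}\label{sec:future}

The main question left open is whether $\Gamma$ is $2$ or $3$. By the proofs of Corollary~\ref{cor:color} and Theorem~\ref{thm:twothree}, it is a question about hypergraphs whose edges have at least two vertices. If the vertex sets that are not $2$-colorable have a fractional packing of size $n\in\mathbb N$, must there be $n$ disjoint edges? A positive answer gives $\Gamma=2$, and a single counterexample shows that Corollary~\ref{cor:gap} is tight.

For agents with different valuations, both rounding procedures still produce many disjoint bundles that are acceptable to someone. However, they do not control which agents accept them. It would be interesting to combine our approach with the potentials of~\cite{FF26,NPS26} in order to serve every agent. Finally, can the factor $3$ be achieved in polynomial time with ordinary demand queries?

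\end{document}
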